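\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Tm}{T_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Two-species chemotaxis-competition system with singular sensitivity:\\
A short proof of global existence, boundedness, and persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the chemotaxis-competition system
\[
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(\frac uw\nabla w)+u(a_1-b_1u-c_1v),\\
v_t=\Delta v-\chi_2\nabla\cdot(\frac vw\nabla w)+v(a_2-b_2v-c_2u),\\
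0=\Delta w-\mu w+\nu u+\lambda v
\end{cases}
\]
with Neumann boundary conditions in a bounded smooth domain of $\R^N$. Kurt and Shen proved that if $a_1,a_2$ are large compared with $\chi_1,\chi_2$ and the initial population is not too small, then the solution is global, and $u+v$ eventually lies between two positive constants independent of the initial data. We give a short proof of their theorem, with the same thresholds. It rests on one identity for the powers of $u+v$ and one linear $L^1$--$L^\infty$ estimate. Applied to $u+v$, this estimate gives global existence and boundedness. Applied to a negative power of $u+v$, it gives persistence. No $L^p$ bootstrap and no compactness argument is needed, and the bounds hold after a fixed waiting time.
\end{abstract}

\section{Introduction and Main Results}

Many cells and organisms move up the gradient of a chemical that they release themselves. The mathematical study of this behavior goes back to Keller and Segel \cite{KeSe1,KeSe2}; see \cite{BBTW} for a survey. If the response follows the Weber--Fechner law, the drift is proportional to the gradient of the logarithm of the concentration, so the sensitivity is singular where the chemical is absent. For two competing species with densities $u,v$ and a rapidly diffusing chemical with concentration $w$, one arrives at
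\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(\frac uw\nabla w)+u(a_1-b_1u-c_1v),&x\in\Omega,\\
v_t=\Delta v-\chi_2\nabla\cdot(\frac vw\nabla w)+v(a_2-b_2v-c_2u),&x\in\Omega,\\
0=\Delta w-\mu w+\nu u+\lambda v,&x\in\Omega,\\
\partial_nu=\partial_nv=\partial_nw=0,&x\in\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge1$, is a bounded smooth domain, and all coefficients are positive constants.

When $v\equiv0$ and $N=2$, Fujie, Winkler, and Yokota \cite{FWY1} showed that solutions are global, and that they are bounded if $a_1$ is large compared with $\chi_1$. Kurt and Shen \cite{KS1,KS2} obtained global existence, boundedness, and persistence for one species in every dimension, under conditions on $a_1$ and on the initial function. In \cite{KS} they proved the corresponding theorem for \eqref{main}, and in \cite{KS3} they studied stabilization. More recently, Chen, Ruau, and Shen \cite{CRS1,CRS2} treated boundedness and persistence in one-species models with sensitivity $\chi_0(1+w)^{-\beta}$.

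Our purpose is to give a simple proof of the theorem of \cite{KS}. We work with the same class of solutions, and with initial data
\begin{equation}\label{data}
u_0,v_0\in C^0(\bar\Omega),\qquad u_0,v_0\ge0,\qquad u_0+v_0\not\equiv0 .
\end{equation}

\begin{definition}
A \emph{positive classical solution} on $(0,T)$ consists of nonnegative functions $u,v\in C([0,T)\times\bar\Omega)\cap C^{1,2}((0,T)\times\bar\Omega)$ and $w\in C^{0,2}((0,T)\times\bar\Omega)$ that solve \eqref{main}, with $u+v>0$ and $w>0$ on $(0,T)\times\bar\Omega$.
\end{definition}

As in \cite{KS}, the starting point is the standard local theory, which comes from the contraction mapping argument of \cite[Lemma 2.2]{FWY1}.

\begin{proposition}[Local existence]\label{local}
Initial data satisfying \eqref{data} determine a unique positive classical solution on a maximal interval $(0,\Tm)$. If $\Tm<\infty$, then
\[
\limsup_{t\nearrow\Tm}\,\max_{\bar\Omega}\,(u+v)(t)=\infty\qquad\text{or}\qquad\liminf_{t\nearrow\Tm}\,\min_{\bar\Omega}w(t)=0 .
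\]
\end{proposition}

\subsection{Notations and assumptions}

We write $z=u+v$ for the combined density, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\av f=|\Omega|^{-1}\int_\Omega f$ for the mean value. Set
\begin{gather*}
a_{\min}=\min\{a_1,a_2\},\quad a_{\max}=\max\{a_1,a_2\},\quad \chi=\max\{\chi_1,\chi_2\},\quad \Lambda=\max\{\nu,\lambda\},\\
b=\min\{b_1,b_2,c_1,c_2\},\qquad B=\max\{b_1,b_2\}+\max\{c_1,c_2\},\qquad A=a_{\max}/b .
\end{gather*}
Let $q$ be the largest number in $(0,1]$ such that $q(\chi_1-\chi_2)^2\le4\chi$, and let
\[
\chi^{**}=\mu\chi\Big(1+\frac1q\Big),\qquad
\chi_{1,2}=\min\{\chi_1^2,\chi_2^2\}+(\chi_1-\chi_2)^2,\qquad
\kappa=\min\{1,\sqrt{\chi_{1,2}}\}.
\]
The assumptions also involve constants attached to the elliptic equation.

\begin{proposition}\label{constants}
There are $\delta_0,M,\tilde M>0$ such that every positive classical solution satisfies, at every positive time,
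\begin{equation}\label{const}
w\ge\delta_0\int_\Omega z,\qquad
\int_\Omega\Big(\frac{|\nabla w|^2}{w}\Big)^{N+1}\le M\int_\Omega(\nu u+\lambda v)^{N+1}+\tilde M\int_\Omega w^{N+1}.
\end{equation}
\end{proposition}

This is proved in the Appendix. From now on $\delta_0,M,\tilde M$ are \emph{any} constants with this property. The assumption on the coefficients is

\medskip
\noindent\textbf{(H1)}\quad
$\displaystyle \eta:=a_{\min}-\chi^{**}>\bigg(\frac{\chi_{1,2}\,\Lambda N M^{\frac1{N+1}}}{2\delta_0|\Omega|\kappa}\bigg)^{q}\,\frac{B\,a_{\max}^{1-q}}{b}.$

\medskip
\noindent The assumption on the initial data is

\medskip
\noindent\textbf{(H2)}\quad \eqref{data} holds and, for some $\tau_0\in[0,\Tm)$,
\[
\av{z(\tau_0)}^{1-q}\le\frac{A^{1-q}}{\kappa^q}\qquad\text{and}\qquad
\av{z(\tau_0)^{-q}}\le L:=\frac{BA^{1-q}}{\eta\,\kappa^q}.
\]

These are the hypotheses (H1) and (H2) of \cite{KS}, where $q$, $\kappa$, $M$ are called $q^*$, $C_{\chi_1,\chi_2}$, $M(N+1,N+1)$. The two cases distinguished there are merged here, since the first inequality in (H2) is automatic when $q=1$. We also allow one of $u_0,v_0$ to vanish identically.

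To see what (H1) means, put
\[
\delta=\delta_0|\Omega|L^{-1/q},
\]
which will turn out to be a lower bound for $w$. Dividing (H1) by $\eta$ and taking the $q$-th root gives $\chi_{1,2}\Lambda NM^{1/(N+1)}<2b\delta$. Also $\chi^2\le2\chi_{1,2}$, because $\chi=\min\{\chi_1,\chi_2\}+|\chi_1-\chi_2|$. Hence (H1) implies
\begin{equation}\label{H1}
\eta>0\qquad\text{and}\qquad\frac{\chi^2\Lambda M^{\frac1{N+1}}}{4\delta}<\frac bN .
\end{equation}
We use it only in this form.

The letter $C$ denotes positive constants that may depend on $\Omega$, the coefficients, $\delta_0,M,\tilde M$, and the exponents involved, but never on $u_0,v_0,\tau_0$, or $t$. Constants $C_h$ may depend in addition on a time step $h$.

\subsection{Main results and remarks}

The first theorem excludes blow-up.

\begin{theorem}[Global existence]\label{thm1}
If {\rm(H1)} and {\rm(H2)} hold, then $\Tm=\infty$.
\end{theorem}

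The second bounds the combined density from both sides.

\begin{theorem}\label{thm2}
Suppose that {\rm(H1)} holds, and let $0<\theta<1$. There are $M^*,m^*>0$ such that the following hold for all $(u_0,v_0)$ satisfying {\rm(H2)} and all $t\ge\tau_0+4$.
\begin{itemize}
\item[(1)] (Uniform boundedness) $\ \|u(t)+v(t)\|_{C^\theta(\bar\Omega)}\le M^*$.
\item[(2)] (Combined pointwise persistence) $\ u(t,x)+v(t,x)\ge m^*$ for all $x\in\bar\Omega$.
\end{itemize}
In particular, $\int_\Omega(u+v)^p(t)\le|\Omega|\max\{(m^*)^p,(M^*)^p\}$ for every $p\in\R$ and $t\ge\tau_0+4$.
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} contain the result announced in the abstract of \cite{KS}, namely Theorems 1.3 and 1.5 of that paper. The other theorems there are intermediate estimates, and we do not rely on them. Our statement is slightly stronger: all $p$ and $\theta$ are allowed, and the bounds hold from time $\tau_0+4$ on, not only as $t\to\infty$. See also Remark \ref{noH2}.
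\end{remark}

\begin{remark}
The proof is simpler than that of \cite{KS} in three places.
\begin{itemize}
\item[(1)] \emph{Boundedness.} In \cite{KS}, $z$ is first bounded in $L^{p^*}$ for some $p^*>\max\{2,N\}$. It is then bounded in $L^{2p^*}$ by a second energy estimate and the Gagliardo--Nirenberg inequality, and finally in a fractional power space. We stop at $L^N$, the exponent to which (H1) refers. This already bounds the drift in $L^{2N}$, and the rest is a linear estimate (Lemma \ref{smoothing}).
\item[(2)] \emph{Persistence.} In \cite{KS} this is a separate proof by contradiction, which uses compactness of a sequence of solutions, continuous dependence on the data, and strict positivity of the limit. We apply Lemma \ref{smoothing} a second time, to $z^{-q}$. Thus the single quantity $\int_\Omega z^{-q}$ gives the lower bounds for both $w$ and $z$. The estimate of $\int_\Omega\ln z$ made in \cite{KS} is not needed.
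\item[(3)] \emph{The gradient inequality in \eqref{const}.} The appendix of \cite{KS} derives it from Bochner's identity and an estimate of boundary integrals taken from \cite{KS1}. One integration by parts and the usual $W^{2,p}$ estimate are enough.
\end{itemize}
\end{remark}

\begin{remark}
Several ideas are borrowed. The use of a negative moment is due to \cite{FWY1} for one species and to \cite{KS} for $u+v$, and the two integral estimates of Section 3 are shortened forms of computations in \cite{KS}. The absorption argument in Lemma \ref{smoothing} is of a familiar kind; compare \cite[Lemma 3.2]{BBTW}. Bounding a solution from below by treating a negative power as a subsolution goes back to Moser \cite{Mo}. The lower bound in \eqref{const} comes from \cite{FWY2}. The gradient inequality is essentially the estimate of Lions and Villani \cite{LV} for square roots, and a version based on $W^{2,p}$ theory is already in \cite[Proposition 2.2]{CRS1}.
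\end{remark}

Section 2 contains the linear estimate and the identity for $z^p$. In Section 3 we integrate this identity with $p=1$, $-q$, and $N$. The theorems are deduced in Section 4.

\section{Preliminary lemmas}

We first recall two standard facts; see \cite{ADN} for (i) and \cite[Lemma 1.3]{Wi} for (ii).

\begin{lemma}\label{linear}
\begin{itemize}
\item[(i)] For $1<p<\infty$, the solution of $\mu w-\Delta w=f$ in $\Omega$, $\partial_nw=0$ on $\partial\Omega$, satisfies $\|w\|_{W^{2,p}}\le C\|f\|_p$.
\item[(ii)] The Neumann heat semigroup $e^{t\Delta}$ preserves order. For $1\le p\le\infty$ and $0<t\le1$,
\[
\|e^{t\Delta}f\|_\infty\le Ct^{-\frac N{2p}}\|f\|_p,\qquad\|\nabla e^{t\Delta}f\|_p\le Ct^{-\frac12}\|f\|_p .
\]
Moreover, there is $\omega>0$ such that $\|e^{t\Delta}f-\av f\|_\infty\le Ce^{-\omega t}\|f\|_1$ for $t\ge1$.
\end{itemize}
\end{lemma}

By (i) and the Sobolev embedding, solutions of \eqref{main} satisfy
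\begin{equation}\label{ell}
\|w\|_{W^{1,2N}}\le C\|z\|_N,\qquad\|\nabla w\|_\infty\le C\|z\|_\infty .
\end{equation}
(For $N=1$, the first bound follows from $w''=\mu w-\nu u-\lambda v$ and $\mu\|w\|_1=\|\nu u+\lambda v\|_1$.)

Let $F\in C^1(\bar\Omega;\R^N)$ with $F\cdot n=0$ on $\partial\Omega$, and let $0<t\le1$. From (ii) we get $\|e^{t\Delta}\nabla\cdot F\|_p\le Ct^{-1/2}\|F\|_p$ by duality, and $\|e^{t\Delta}f\|_{C^\theta}\le Ct^{-\theta/2}\|f\|_\infty$ by interpolation. Writing $e^{t\Delta}=e^{t\Delta/2}e^{t\Delta/2}$, we obtain
\begin{equation}\label{div}
\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-\frac34}\|F\|_{2N},\qquad
\|e^{t\Delta}\nabla\cdot F\|_{C^\theta}\le Ct^{-\frac{1+\theta}2}\|F\|_\infty .
\end{equation}

The next lemma will give both the upper and the lower bound for $z$.

\begin{lemma}\label{smoothing}
Let $0<h\le1$ and $K>0$. Suppose that $0\le y\in C^{1,2}([0,h]\times\bar\Omega)$ and $U\in C^{0,1}([0,h]\times\bar\Omega;\R^N)$ satisfy $\partial_ny=U\cdot n=0$ on $\partial\Omega$ and
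\[
y_t\le\Delta y-\nabla\cdot(yU)+Ky,\qquad\|U(t)\|_{2N}\le K\qquad(0\le t\le h).
\]
Then $\|y(h)\|_\infty\le C(\Omega,K)\,h^{-N/2}\|y(0)\|_1$.
\end{lemma}

\begin{proof}
After replacing $y$ by $e^{-Kt}y$, we may drop the term $Ky$. Integration over $\Omega$ then shows that $\|y(t)\|_1\le\|y(0)\|_1$. Let
\[
H=\max_{0\le t\le h}t^{N/2}\|y(t)\|_\infty<\infty .
\]
For $0<\varepsilon\le\frac12$ and $0<t\le h$, the variation of constants formula gives
\[
0\le y(t)\le e^{\varepsilon t\Delta}y(t-\varepsilon t)-\int_{t-\varepsilon t}^te^{(t-s)\Delta}\nabla\cdot(yU)(s)\,ds .
\]
In the integral, $\|(yU)(s)\|_{2N}\le K(t/2)^{-N/2}H$. We multiply by $t^{N/2}$ and use Lemma \ref{linear}(ii) and \eqref{div} to get
\[
H\le C\varepsilon^{-N/2}\|y(0)\|_1+CK\varepsilon^{1/4}H,
\]
where $C$ depends only on $\Omega$. It remains to choose $\varepsilon$ so that $CK\varepsilon^{1/4}\le\frac12$.
\end{proof}

Finally, we write a single equation for $z$. For $0<t<\Tm$, define
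\begin{gather*}
X=\nabla\ln z,\qquad Y=\nabla\ln w,\qquad\sigma=\frac{\chi_1u+\chi_2v}{z},\qquad V=\sigma Y,\\
r=\frac uz(a_1-b_1u-c_1v)+\frac vz(a_2-b_2v-c_2u).
\end{gather*}
Both $\sigma$ and $r$ are convex combinations. In particular, $\sigma$ lies between $\chi_1$ and $\chi_2$. Adding the first two equations of \eqref{main}, we have
\begin{equation}\label{z}
z_t=\Delta z-\nabla\cdot(zV)+rz,\qquad a_{\min}-Bz\le r\le a_{\max}-bz,
\end{equation}
with $\partial_nz=V\cdot n=0$ on $\partial\Omega$.

\begin{lemma}
For every $p\in\R$,
\begin{equation}\label{power}
(z^p)_t=\Delta z^p-p\,\nabla\cdot(z^pV)+\big[p(p-1)E+pr\big]z^p,\quad\text{where}\quad E:=X\cdot V-|X|^2\le\tfrac14|V|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{z} by $pz^{p-1}$ and use
\[
pz^{p-1}\Delta z=\Delta z^p-p(p-1)z^p|X|^2,\qquad z^{p-1}\nabla\cdot(zV)=\nabla\cdot(z^pV)-(p-1)z^pX\cdot V .
\]
The bound on $E$ is Young's inequality.
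\end{proof}

By the boundary conditions, the first two terms on the right of \eqref{power} have mean zero.

\section{$L^{-q}$- and $L^N$-boundedness}

From here on we assume (H1) and (H2).

\subsection{$L^{-q}$-boundedness and lower bound of $w$}

\begin{lemma}\label{negative}
For $\tau_0<t<\Tm$,
\[
\av{z(t)}\le A+\frac1{bt},\qquad\av{z(t)^{-q}}\le L,\qquad w(t)\ge\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{z} and Jensen's inequality, $\frac d{dt}\av z\le b\av z(A-\av z)$. Since $A+1/(bt)$ is a supersolution of this ODE and is infinite at $t=0$, the first bound follows. The ODE also gives $\av{z(t)}\le\max\{\av{z(\tau_0)},A\}$ for $t\ge\tau_0$. By (H2) and $\kappa\le1$, this implies
\begin{equation}\label{mass}
B\av{z(t)}^{1-q}\le\eta L\qquad(\tau_0\le t<\Tm).
\end{equation}

Next, the equation for $w$ gives $\nabla\cdot Y+|Y|^2=\Delta w/w\le\mu$. Multiplying by $z^{-q}$ and integrating by parts, we get
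\[
\big\langle z^{-q}\,(qX\cdot Y+|Y|^2)\big\rangle\le\mu\av{z^{-q}} .
\]
The same combination bounds $E$. Indeed, $(\sigma-\chi)^2\le(\chi_1-\chi_2)^2\le4\chi/q$, so
\[
E=\chi X\cdot Y+(\sigma-\chi)X\cdot Y-|X|^2\le\chi X\cdot Y+\frac{(\sigma-\chi)^2}4|Y|^2\le\frac\chi q\,(qX\cdot Y+|Y|^2).
\]
Therefore $(q+1)\av{z^{-q}E}\le\chi^{**}\av{z^{-q}}$. Now \eqref{power} with $p=-q$, the lower bound on $r$, and Jensen's inequality yield
\begin{equation}\label{ode}
\frac1q\frac d{dt}\av{z^{-q}}=(q+1)\av{z^{-q}E}-\av{z^{-q}r}\le-\eta\av{z^{-q}}+B\av z^{1-q}.
\end{equation}
By \eqref{mass} and \eqref{ode}, the function $e^{q\eta t}(\av{z^{-q}}-L)$ is nonincreasing for $t>\tau_0$. The second bound thus follows from
\begin{equation}\label{start}
\limsup_{t\searrow\tau_0}\,\av{z(t)^{-q}}\le L .
\end{equation}

If $\tau_0>0$, then \eqref{start} holds by continuity and (H2). If $\tau_0=0$, then $z(0)$ may have zeros, and we argue as follows. Near $t=0$, both $V$ and $r$ are bounded, by \eqref{const} and \eqref{ell}. For $\varepsilon>0$, the function $z+\varepsilon$ solves the equation in \eqref{z} with $V$ and $r$ multiplied by $z/(z+\varepsilon)\le1$. Hence \eqref{power}, applied to $z+\varepsilon$, gives $\av{(z(t)+\varepsilon)^{-q}}\le e^{kt}L$ for small $t$, with $k$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves \eqref{start}.

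Finally, \eqref{const} and Jensen's inequality give $w\ge\delta_0|\Omega|\av z\ge\delta_0|\Omega|\av{z^{-q}}^{-1/q}\ge\delta$.
\end{proof}

\subsection{$L^N$-boundedness}

\begin{lemma}\label{LN}
For every $h>0$, we have $\|z(t)\|_N\le C_h$ whenever $\tau_0+2h\le t<\Tm$.
\end{lemma}

\begin{proof}
Let $\tau_0+h\le t<\Tm$, and put $I=\int_\Omega z^N$ and $Z=\|z\|_{N+1}$, so that $I\le CZ^N$. Since $w\ge\delta$, H\"older's inequality and \eqref{const} give
\[
\int_\Omega z^N|V|^2\le\frac{\chi^2}\delta Z^N\Big\|\frac{|\nabla w|^2}w\Big\|_{N+1}
\le\frac{\chi^2}\delta Z^N\Big(\Lambda M^{\frac1{N+1}}Z+C\|w\|_{N+1}\Big).
\]
We insert this into \eqref{power} with $p=N$. By \eqref{H1}, the drift uses up at most the fraction $(N-1)/N$ of the damping:
\[
\frac{I'}N\le\frac{N-1}4\int_\Omega z^N|V|^2+a_{\max}I-bZ^{N+1}\le-\frac bNZ^{N+1}+CZ^N\big(1+\|w\|_{N+1}\big).
\]
The last term is of lower order, because \eqref{ell}, interpolation, and Lemma \ref{negative} show that
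\[
\|w\|_{N+1}\le C\|z\|_N\le C\|z\|_1^{1/N^2}Z^{1-1/N^2}\le C_hZ^{1-1/N^2}.
\]
By Young's inequality, $I'\le C_h-\frac b2Z^{N+1}\le C_h-\gamma I^{1+1/N}$ for some $\gamma=\gamma(b,\Omega)>0$. Comparison with an explicit supersolution gives
\[
I(t)\le\Big(\frac{C_h}\gamma\Big)^{\frac N{N+1}}+\Big(\frac N{\gamma\,(t-\tau_0-h)}\Big)^N\qquad(\tau_0+h<t<\Tm),
\]
and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We now apply Lemma \ref{smoothing}, first to $z$ and then to $z^{-q}$.

\subsection{Global existence and proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take any $h\in(0,1]$ with $\tau_0+3h<\Tm$. By \eqref{ell} and Lemmas \ref{negative} and \ref{LN},
\[
\|V(t)\|_{2N}\le\frac\chi\delta\|\nabla w(t)\|_{2N}\le C_h\qquad(\tau_0+2h\le t<\Tm).
\]
Since $r\le a_{\max}$, Lemma \ref{smoothing} applies to \eqref{z} on $[t-h,t]$, with $y=z$ and $U=V$. It gives
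\begin{equation}\label{sup}
\|z(t)\|_\infty\le C_h\|z(t-h)\|_1\le C_h\qquad(\tau_0+3h\le t<\Tm).
\end{equation}
Together with $w\ge\delta$, this rules out both alternatives in Proposition \ref{local}. Hence $\Tm=\infty$.
\end{proof}

\subsection{Boundedness, persistence, and proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\Tm=\infty$, we may take $h=1$ in \eqref{sup}. With \eqref{ell}, \eqref{z}, and $w\ge\delta$, this gives
\begin{equation}\label{all}
z+|V|+|r|\le C\qquad\text{on }[\tau_0+3,\infty)\times\bar\Omega .
\end{equation}
Let $t\ge\tau_0+4$.

(1) By \eqref{z},
\[
z(t)=e^\Delta z(t-1)+\int_0^1e^{s\Delta}\big[rz-\nabla\cdot(zV)\big](t-s)\,ds .
\]
Hence Lemma \ref{linear}(ii), \eqref{div}, and \eqref{all} give
\[
\|z(t)\|_{C^\theta}\le C+C\int_0^1s^{-\frac{1+\theta}2}\,ds=:M^* .
\]

(2) Let $y=z^{-q}$ and $U=-qV$. By \eqref{power} and \eqref{all}, on $[t-1,t]$ we have
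\[
y_t\le\Delta y-\nabla\cdot(yU)+Cy,\qquad|U|\le C .
\]
Lemmas \ref{smoothing} and \ref{negative} therefore give
\[
\|z(t)^{-q}\|_\infty\le C\av{z(t-1)^{-q}}\le CL .
\]
In other words, $z(t)\ge m^*:=(CL)^{-1/q}$ on $\bar\Omega$.
\end{proof}

\begin{remark}\label{noH2}
Under (H1), bounds as in Theorem \ref{thm2} hold eventually for \emph{every} global positive solution, whether or not (H2) is satisfied. Indeed, the proof works with any $\kappa\in(0,1]$ for which (H1) holds. As (H1) is a strict inequality, we may decrease $\kappa$ slightly and assume that $\kappa<1$. The first bound of Lemma \ref{negative} and inequality \eqref{ode} were derived without (H2). For a global solution they give
\[
\limsup_{t\to\infty}\,\av{z(t)}\le A,\qquad\limsup_{t\to\infty}\,\av{z(t)^{-q}}\le BA^{1-q}/\eta<L .
\]
So (H2), with the new $\kappa$, holds for all large $\tau_0$. Thus the questions in \cite[Remark 1.5(2),(3)]{KS} about dropping (H2) reduce to whether finite-time blow-up can occur. We do not settle that question here.
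\end{remark}

\section{Appendix: Proof of Proposition \ref{constants}}

\begin{proof}
Fix a positive time and let $f=\nu u+\lambda v\ge\min\{\nu,\lambda\}z$. By the last assertion of Lemma \ref{linear}(ii), there is $s_0=s_0(\Omega)$ such that $e^{s\Delta}f\ge\frac12\av f$ for $s\ge s_0$. Hence
\[
w=\int_0^\infty e^{-\mu s}e^{s\Delta}f\,ds\ge\frac{e^{-\mu s_0}}{2\mu}\av f ,
\]
which proves the first inequality in \eqref{const}.

For the second, let $Q=|\nabla w|^2/w\in C^1(\bar\Omega)$. Then $\nabla Q\cdot\nabla w\le2Q|D^2w|-Q^2$ and $|\Delta w|\le N|D^2w|$. Since $\partial_nw=0$,
\[
0=\frac1N\int_\Omega\nabla\cdot(Q^N\nabla w)\le3\int_\Omega Q^N|D^2w|-\int_\Omega Q^{N+1}.
\]
H\"older's inequality and Lemma \ref{linear}(i) now give $\|Q\|_{N+1}\le3\|D^2w\|_{N+1}\le C\|f\|_{N+1}$, with $C$ depending only on $\Omega$ and $\mu$.
\end{proof}

\end{document}
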